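# Learning Potts models from sequences related by a phylogeny

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sequence of $p$ interacting sites evolves along a tree, and only the $n$ leaves are observed. We show that if the interactions have bounded degree and the tree is a birth–death tree, then all substitution rates, and hence all Potts couplings, can be estimated in polynomial time with error $O(\sqrt{\log p/n})$. This is the rate for independent samples, and it is optimal. The result holds at every temperature and from every ancestral sequence, with no mixing assumption. The tree need not be known when $n$ is at most a small power of $p$ and the height is at most a small multiple of $\log p$. In contrast, pseudo-likelihood can have error $(\log n)^{-1-o(1)}$ under every tree-based reweighting of the sequences.

## 1. Introduction

Fix an alphabet $[q]$ with $q\ge2$, and let $p\ge 2$. The Potts model with fields $B_i$ and couplings $J_{ij}$ is the distribution on $[q]^p$ given by
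$$\pi(x)\propto\exp\Big\{\sum_iB_i(x_i)+\sum_{i<j}J_{ij}(x_i,x_j)\Big\}.\tag{1.1}$$
Write $x^{i,a}$ for $x$ with its $i$th letter replaced by $a$. A substitution process with rates $c_i(x,a)$, where $c_i(x,x_i)=0$, is the Markov chain with generator
$$L_c\phi(x):=\sum_{i,a}c_i(x,a)\big(\phi(x^{i,a})-\phi(x)\big).\tag{1.2}$$
The Glauber and Metropolis dynamics of (1.1) are examples. Given a rooted tree with edge lengths, place a sequence at the root and run this chain down the tree, independently on different branches. Let $X_v$ be the sequence at a point $v$ of the tree. The sequences at the $n$ leaves form the *alignment*.

Direct coupling analysis predicts the contacts of a protein by fitting (1.1) to an alignment, commonly by pseudo-likelihood [1, 7, 9]. The fit treats the sequences as independent, after giving lower weight to close relatives. Shared ancestry is known to create spurious couplings [8, 22], and changing the weights helps little in practice [15]. Corrections have been proposed and tested numerically in [20, 23]. The authors of [23] describe the separation of interaction from ancestry as an open task, and study a Gaussian analogue on a known tree.

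The existing guarantees mostly concern two other kinds of data. With independent samples from $\pi$, $O(\log p)$ observations recover a bounded degree model at any temperature [3, 17], and this extends to independent samples from a metastable state [16]. With one trajectory of the dynamics, time $O(\log p)$ suffices, provided that every change of state is seen [4, 10]. An alignment has neither independent samples nor a single observed transition.

For data on a tree, the closest rigorous work that we know is [5], which detects dependence between a pair of characters under conditions on their transition matrices. The method of [21] uses pairs of neighbouring leaves to fit a rate matrix for one site, or for two sites known to be in contact. We are not aware of any sample complexity bound for learning an unknown interaction graph from an alignment. This paper finds the optimal one for the standard random models of phylogenies.

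### 1.1 Main results

Let $\mathcal C$ be the set of rate systems with the following property. For each $i$ there is a set $N_i\ni i$ such that
$$|N_i|\le d,\qquad c_i(x,a)\text{ depends on }x\text{ only through }x_{N_i},\qquad 0\le c_i(x,a)\le K.\tag{1.3}$$
The true rates $c$ always belong to $\mathcal C$ and satisfy
$$c_i(x,a)\ge\kappa>0\quad\text{for }a\ne x_i.\tag{1.4}$$
The constants $q,d,\kappa,K$ are fixed and known. The sets $N_i$ are unknown. Unless stated otherwise, the root sequence is fixed, arbitrary and unknown. We write $\|c\|:=\max_{i,x,a}|c_i(x,a)|$.

The estimator uses the leaves three at a time.

**Definition 1.1.** Let $u,v,w$ be distinct leaves. Let $z$ be the most recent common ancestor of $u,v$, and $y$ that of $u,v,w$. Let $s,t$ be the distances from $z$ to $u,v$. We call $(u,v,w)$ an $(\ell,g,\tau)$-*triplet* with *origin* $o$ if

- (a) $w$ does not descend from $z$;
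- (b) $s+t\ge\ell$, and $u,v,w$ are within distance $g$ of $y$;
- (c) $o$ is a point on the path from the root to $y$, at distance at least $\tau$ from $w$.

A family of triplets is *separated* if the subtrees below their origins are disjoint.

**Definition 1.2.** Put $\chi_{ia}(x):=1\{x_i=a\}$. For a triplet, trial rates $c'\in\mathcal C$ and trial lengths $\hat s,\hat t$, set
$$U:=(e^{-\hat sL_{c'}}\chi_{ia})(X_u),\qquad V:=(e^{-\hat tL_{c'}}\chi_{ia})(X_v),\qquad R:=U+V-2UV,$$
and define the *pseudo-response*
$$Y_{ia}(c';\hat s,\hat t):=c'_i(X_w,a)+1\{X_{w,i}\ne a\}\,\frac{R}{\hat s+\hat t}.\tag{1.5}$$
Given triplets $(u_k,v_k,w_k)$, $k\le m$, the *update* of $c'$ is any minimizer over $c''\in\mathcal C$ of
$$\sum_{i,a}\sum_{k=1}^m\big(Y_{k,ia}-c''_i(X_{w_k},a)\big)^2.\tag{1.6}$$
The estimator $\hat c$ is obtained from $c'=0$ by $\lceil\log_2m\rceil$ updates.

The negative exponents in $U$ and $V$ undo the evolution on the two branches. At the true parameters, $U$ and $V$ are conditionally independent unbiased estimates of the same number $\chi_{ia}(X_z)\in\{0,1\}$. Hence $R$ has mean zero, whatever the law of $X_z$.

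Our first theorem applies to any tree that contains enough triplets.

**Theorem 1.3.** *Assume (1.3) and (1.4), and let $\tau>0$. There is $g_0=g_0(q,d,\kappa,K,\tau)>0$ such that the following holds for $0<\ell\le g\le g_0$. Suppose we are given $m$ separated $(\ell,g,\tau)$-triplets and their lengths $s_k,t_k$, which are used as trial lengths. Then for $\delta\in(0,1)$, with probability at least $1-\delta$,*
$$\|\hat c-c\|\le C\sqrt{\frac{\log(p/\delta)}{m}},$$
*where $C=C(q,d,\kappa,K,\tau,g,\ell)$. An estimator with this guarantee can be computed with $p^dm^{O(1)}$ arithmetic operations.*

**Remark 1.4.** Some condition on the branch lengths is needed, because of the aliasing phenomenon of [25]. Take $q=3$, and let a site move around a cycle at rate $K$ in one direction and at rate $\kappa<K$ in the other. At time $2\pi/(\sqrt3(K-\kappa))$ the transition matrix is symmetric. If all edges have this length, exchanging the two directions does not change the law of the alignment.

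The usual random trees contain linearly many triplets, whatever the speciation rate.

**Definition 1.5.** Let $H_1,\dots,H_{n-1}$ be i.i.d. in $(0,T)$. The *coalescent point process* is the tree with leaves $1,\dots,n$, all at distance $T$ from the root, in which leaves $u<v$ have their most recent common ancestor at distance
$$H(u,v):=\max(H_u,\dots,H_{v-1})$$
from each of them. It is $\lambda$-*regular* if the law of $H_1$ has a density between $\lambda$ and $1/\lambda$ on $(0,\lambda)$.

The tree of a Yule process, or of a constant rate birth–death process with independent sampling of the survivors, has this form once its age $T\ge1$ and its size $n$ are fixed [11, 18]. The constant $\lambda$ then depends only on the birth rate, the death rate and the sampling probability.

To dispense with knowledge of the tree, we also assume that
$$\text{each site belongs to at most }d\text{ of the sets }N_i.\tag{1.7}$$
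An alignment does not determine the unit of time. We fix the unit by requiring one expected substitution per site per unit time at a leaf $v$:
$$\frac1p\sum_{i,a}\mathbb E\,c_i(X_v,a)=1.\tag{1.8}$$
This loses no generality. It is achieved by rescaling time by a factor in $[\kappa,qK]$, which changes only the constants.

**Theorem 1.6.** *Assume (1.3), (1.4), (1.7) and (1.8), and let the tree be a $\lambda$-regular coalescent point process. There are $\gamma,C>0$, depending only on $q,d,\kappa,K,\lambda$, and an estimator $\hat c$ computed from the alignment alone with $p^dn^{O(1)}$ operations, with the following property. If $n\le p^\gamma$ and $T\le\gamma\log p$, then with probability at least $1-Cp^{-1/8}$,*
$$\|\hat c-c\|\le C\sqrt{\frac{\log p}{n}}.$$
*If the tree is given, the same conclusion holds for all $n$ and $T$, without (1.7) and (1.8).*

The next corollary passes from rates to couplings. We use the gauge $B_i(1)=J_{ij}(1,\cdot)=J_{ij}(\cdot,1)=0$.

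**Corollary 1.7.** *If $L_c$ is reversible with respect to (1.1), the bounds of Theorems 1.3 and 1.6 also hold for the maximum error in estimating the $B_i(a)$ and $J_{ij}(a,b)$.*

*Proof.* Detailed balance gives
$$\log\frac{\pi(x^{i,a})}{\pi(x)}=\log\frac{c_i(x,a)}{c_i(x^{i,a},x_i)}.$$
For $a\neq 1$ this equals $B_i(a)$ at $x=\mathbf 1$, and $B_i(a)+J_{ij}(a,b)$ at $x=\mathbf 1^{j,b}$. Replacing $c$ by $\max(\hat c,\kappa)$ changes the right side by at most $2\|\hat c-c\|/\kappa$. ∎

No tree allows a better rate. In the remaining two results the alphabet is $\{-1,1\}$ and $\pi(x)\propto\exp\sum_{i<j}J_{ij}x_ix_j$. The root is drawn from $\pi$. The process is Glauber dynamics, in which site $i$ flips at rate $(1-x_i\mu_i(x))/2$, where $\mu_i(x):=\tanh\sum_jJ_{ij}x_j$.

**Theorem 1.8.** *There is an absolute constant $a_0>0$ such that the following holds for all large $p$ and all $n\ge\log p$. For every known tree with $n$ leaves and every estimator $\hat J$, some model with one edge and flip rates in $[1/4,3/4]$ satisfies*
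$$\mathbb P\Big(\max_{i<j}|\hat J_{ij}-J_{ij}|\ge a_0\sqrt{\log p/n}\Big)\ge\frac12.$$

Finally we turn to reweighting. Give the leaves weights $\omega_v\ge0$ with sum one, and maximize the weighted pseudo-likelihood over unpenalized fields and arbitrarily penalized couplings. Differentiating in the fields shows that the fitted conditional means $\hat\mu_i$ satisfy
$$\sum_v\omega_v\big(X_{v,i}-\hat\mu_i(X_v)\big)=0\quad\text{for all }i.\tag{1.9}$$

**Theorem 1.9.** *There is an absolute constant $A$ such that for $T\ge A$ and $p\ge T^A$ there is a model of maximum degree $3$, with couplings in $[0,A]$, that has the following property. Take any tree whose leaves are all at distance $T$ from the root, and any weights determined by the tree. With probability at least $1-1/T$, every solution of (1.9) satisfies*
$$\max_{i,x}|\hat\mu_i(x)-\mu_i(x)|\ge\frac1{AT\log^2T}.$$

### 1.2 Interpretation of results for contact prediction

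Consider the Glauber or Metropolis dynamics of a Potts model with bounded degree, fields and couplings, run on a birth–death tree. Conditions (1.3), (1.4) and (1.7) then hold, however slowly the dynamics mixes.

- Accuracy $\varepsilon$ in all couplings is reached with $n=O(\varepsilon^{-2}\log p)$ sequences (Corollary 1.7), and this order is necessary (Theorem 1.8). If every contact has a coupling of size at least $3\varepsilon$, thresholding recovers the contact graph exactly.
- On a Yule tree, $T$ is of order $\log n$. Take $p$ to be a large fixed power of $n$. Theorem 1.6 then estimates the conditional distributions with error $n^{-1/2+o(1)}$, whereas reweighted pseudo-likelihood can have error at least $(\log n)^{-1-o(1)}$. This lower bound concerns fields and couplings jointly, and it covers weights determined by the tree.
- Our constants are exponential in $d$ and in the bound on the parameters, and are not optimized. We make no positive claim for trees without short triplets.

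Several ingredients are borrowed. Orienting substitutions with an outgroup such as $w$ is classical, and neighbouring leaves are used in [21]. Inverting a noise channel to get unbiased estimating functions appears in [13]. Iteratively correcting a first order estimate through a convergent series appears in [14]. As in the single-sample analyses of pseudo-likelihood in [6, 12], decay of correlations is replaced by conditional centering at the true parameter and a lower bound on the spread of the regressors. The new device is the pseudo-response (1.5), which eliminates the unobserved ancestor exactly.

Section 2 proves Theorem 1.3, Section 3 proves Theorem 1.6, and Section 4 proves the two lower bounds. The series estimates and the operation count are in the appendix.

## 2. Proof of Theorem 1.3

Put $\Lambda:=4qdK$ and assume $g\le1/(4\Lambda)$. In this section, $C_0$ and the constants implied by $O(\cdot)$ depend only on $q,d,\kappa,K,\tau$. The constant $C_1$ may also depend on $g$ and $\ell$. The first lemma is proved in the appendix.

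**Lemma 2.1.** *Let $c'\in\mathcal C$, $\chi=\chi_{ia}$ and $0\le s,s'\le1/(2\Lambda)$. Then*
$$\|e^{-sL_{c'}}\chi-e^{-s'L_{c'}}\chi\|_\infty\le4\Lambda|s-s'|,\tag{2.1}$$
$$\|(e^{-sL_{c'}}-e^{-sL_c})\chi+sL_{c'-c}\chi\|_\infty\le24qd\Lambda s^2\|c'-c\|.\tag{2.2}$$

We realize the process by the usual graphical construction. Each pair $(i,a)$ has a Poisson clock of rate $K$ with uniform marks in $[0,1]$. When it rings in state $x$, site $i$ is set to $a$ if the mark is at most $c_i(x,a)/K$.

A *cylinder* will mean a set of sequences defined by prescribing at most $2d$ letters. We write $\mathbb E_m$ for the average over the $m$ triplets, and $Y^*_{ia}:=Y_{ia}(c;s,t)$ for the pseudo-response at the true rates and lengths. Set $\varepsilon:=\sqrt{\log(p/\delta)/m}$ and $\rho:=\frac12(\kappa\tau e^{-qK\tau})^{2d}$.

**Lemma 2.2.** *If $m\ge C_1\log(p/\delta)$, then with probability at least $1-\delta$ the following hold for all $i,a$ and all cylinders $S$:*
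$$\mathbb E_m1\{X_w\in S\}\ge\rho,\tag{2.3}$$
$$\mathbb E_m1\{X_{u,i},X_{v,i},X_{w,i}\text{ are not all equal}\}\le4qKg,\tag{2.4}$$
$$\mathbb E_m\frac{1\{X_{u,i}\ne X_{v,i}\}}{s+t}\le2qK,\tag{2.5}$$
$$\big|\mathbb E_m\big[1\{X_w\in S\}\big(Y^*_{ia}-c_i(X_w,a)\big)\big]\big|\le C_1\varepsilon.\tag{2.6}$$

*Proof.* Condition on the sequences at the origins. The triplets are then independent. We bound the mean of each summand.

For (2.3), consider the last $\tau$ units of the path from $o$ to $w$. Suppose that each site prescribed by $S$ has exactly one ring there, belonging to the prescribed letter and with mark at most $\kappa/K$. Then $X_w\in S$ by (1.4). This event has probability at least $2\rho$.

Letters at different leaves can differ only if a clock of that site rings on the subtree joining them. The means in (2.4) and (2.5) are therefore at most $3qKg$ and $qK$.

For (2.6), condition further on $X_z$ and $X_w$. Since $w$ does not descend from $z$, the sequences $X_u,X_v$ are now independent runs of the chain from $X_z$. At the true parameters $U$ has conditional mean
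$$(e^{sL_c}e^{-sL_c}\chi_{ia})(X_z)=\chi_{ia}(X_z),$$
and so does $V$. Thus $R$ has conditional mean $2\chi_{ia}(X_z)-2\chi_{ia}(X_z)^2=0$.

By (2.1) we have $|U|,|V|\le3$, so all summands are bounded by $\max(1,24/\ell)$. There are $O(p^{2d+1})$ inequalities. Hoeffding's inequality and a union bound finish the proof. ∎

The next statement is deterministic. In particular, the trial rates and lengths may depend on the data in any way.

**Proposition 2.3.** *Suppose (2.3)–(2.6) hold. Let $c'\in\mathcal C$ and $0\le\eta\le1/2$. Suppose that $|\hat s-s|\le\eta s$ and $|\hat t-t|\le\eta t$ for every triplet, and that the pseudo-responses are evaluated with error at most $\eta$. Then the update $c''$ satisfies*
$$\|c''-c\|\le C_0\big(g\|c'-c\|+\eta\big)+C_1\varepsilon.\tag{2.7}$$

*Proof.* Fix $i,a$ and put $\Delta:=\|c'-c\|$. Note that $\hat s,\hat t\le2g\le 1/(2\Lambda)$.

*Step 1: changing the rates.* Let $U',V',R'$ be computed from $(c',\hat s,\hat t)$, and $U,V,R$ from $(c,\hat s,\hat t)$. Then
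$$R'-R=(U'-U)(1-2V')+(V'-V)(1-2U),$$
and (2.2) gives
$$U'-U=-\hat s\big[L_{c'-c}\chi_{ia}(X_u)+O(g\Delta)\big],\qquad V'-V=-\hat t\big[L_{c'-c}\chi_{ia}(X_v)+O(g\Delta)\big].$$
Since $\|L_{c'-c}\chi_{ia}\|_\infty\le q\Delta$, the two pseudo-responses always differ by $O(\Delta)$. If $X_{w,i}=a$, both are zero.

Let $N_i'$ be the set in (1.3) for $c'$. Suppose that $X_{w,i}\ne a$ and that $X_u,X_v,X_w$ agree on $N_i\cup N'_i$. Then
$$L_{c'-c}\chi_{ia}(X_u)=L_{c'-c}\chi_{ia}(X_v)=(c'-c)_i(X_w,a).$$
Also $\chi_{ia}(X_u)=\chi_{ia}(X_v)=0$, so $U,V'=O(g)$ by (2.1). Hence
$$\frac{R'-R}{\hat s+\hat t}=-(c'-c)_i(X_w,a)+O(g\Delta).$$
The main term cancels the change in the first term of (1.5). On such a triplet the two pseudo-responses differ by only $O(g\Delta)$.

By (2.4), the fraction of triplets with a disagreement on $N_i\cup N_i'$ is at most $8dqKg$. Therefore
$$\mathbb E_m|Y_{ia}(c';\hat s,\hat t)-Y_{ia}(c;\hat s,\hat t)|=O(g\Delta).\tag{2.8}$$

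*Step 2: changing the lengths.* Let $R^*$ be computed from $(c,s,t)$. At zero lengths the value of $R$ is $(\chi_{ia}(X_u)-\chi_{ia}(X_v))^2$. So (2.1) yields
$$|R-R^*|=O(\eta(s+t)),\qquad|R^*|\le1\{X_{u,i}\ne X_{v,i}\}+O(s+t).$$
It follows that
$$\Big|\frac{R}{\hat s+\hat t}-\frac{R^*}{s+t}\Big|\le\frac{2|R-R^*|+2\eta|R^*|}{s+t}=O(\eta)\Big(1+\frac{1\{X_{u,i}\ne X_{v,i}\}}{s+t}\Big).$$
Combine this with (2.5), (2.8) and the evaluation error. The values $Y_{ia}$ actually used in (1.6) satisfy
$$\mathbb E_m|Y_{ia}-Y_{ia}^*|=O(g\Delta+\eta).\tag{2.9}$$

*Step 3: least squares.* The problem (1.6) splits over $i$. Put $\psi_a(x):=c''_i(x,a)-c_i(x,a)$ and $M:=\max_a\|\psi_a\|_\infty$. Comparing the values of the objective at $c_i''$ and at $c_i$ gives
$$\sum_a\mathbb E_m\psi_a(X_w)^2\le2\sum_a\mathbb E_m\big[\psi_a(X_w)\big(Y_{ia}-c_i(X_w,a)\big)\big].$$
Each $\psi_a$ is constant on the cells of a partition into at most $q^{2d}$ cylinders. By (2.3) the left side is at least $\rho M^2$. By (2.6) and (2.9) the right side is at most
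$$2qM\big(q^{2d}C_1\varepsilon+O(g\Delta+\eta)\big).$$
If $M>0$, divide by $\rho M$ and enlarge $C_1$ to obtain (2.7). ∎

*Proof of Theorem 1.3.* We always have $\|\hat c-c\|\le K$, so we may assume $m\ge C_1\log(p/\delta)$ and $m\ge2$. Choose $g_0\le 1/(4\Lambda)$ with $C_0g_0\le1/2$, which is possible because $C_0$ does not depend on $g$. Work on the event of Lemma 2.2, and apply (2.7) with $\eta=1/m$. After $\lceil\log_2m\rceil$ updates the error is at most $(K+2C_0)/m+2C_1\varepsilon$, which has the required order. The operation count is given in Section 5.2. ∎

## 3. Proof of Theorem 1.6

We must find the triplets and their lengths from the data. Both are obtained from the Hamming distances
$$D(u,v):=\frac1p\sum_i1\{X_{u,i}\ne X_{v,i}\}.$$
Let $P_t:=e^{tL_c}$, and let $x_0$ be the root sequence. Given the tree, $\mathbb E D(u,v)=\Phi(H(u,v))$, where
$$\Phi(t):=1-\frac1p\sum_{i,a}P_{T-t}\big[(P_t\chi_{ia})^2\big](x_0),\qquad0\le t\le T.$$
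Put
$$\Gamma(\phi)(x):=\big(L_c\phi^2-2\phi L_c\phi\big)(x)=\sum_{i,a}c_i(x,a)\big(\phi(x^{i,a})-\phi(x)\big)^2.$$
Then $\Phi'(t)=p^{-1}\sum_{i,a}P_{T-t}\Gamma(P_t\chi_{ia})(x_0)\ge0$, so $\Phi$ is non-decreasing.

The function $\Phi$ depends on the unknown rates, so we estimate it along with them. For $c'\in\mathcal C$, define functions $G_r^{c'}$ on $[q]^p$ by the expansion
$$1-\frac1p\sum_{i,a}e^{-tL_{c'}}\big[(e^{tL_{c'}}\chi_{ia})^2\big]=\sum_{r\ge1}t^rG_r^{c'}.\tag{3.1}$$
Differentiation gives $G_1^{c'}(x)=\frac2p\sum_{i,a}c_i'(x,a)$. With $X$ the first sequence of the alignment, set
$$\Psi^{c'}(t):=2t+\sum_{r\ge2}t^rG^{c'}_r(X).$$
Applying $P_T$ to (3.1) and using (1.8), we get
$$\mathbb E\,\Psi^c(t)=\Phi(t).\tag{3.2}$$
The linear term of $\Psi^{c'}$ does not involve $c'$, and this will preserve the contraction in (2.7). We need two lemmas. The first is proved in the appendix.

**Lemma 3.1.** *There are $\tau_0\in(0,\lambda]$ and $C_2$, depending only on $q,d,K,\lambda$, such that for $t\in[0,\tau_0]$ and $c'\in\mathcal C$:*

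- *(a) $1\le(\Psi^{c'})'(t)\le3$;*
- *(b) $|\Psi^{c'}(t)-\Psi^c(t)|\le C_2t^2\|c'-c\|$;*
- *(c) changing one letter of $X$ changes $\Psi^c(t)$ by at most $q/p$.*

By (a) and (3.2), $1\le\Phi'\le3$ on $[0,\tau_0]$.

**Lemma 3.2.** *Given the tree, the variances of $D(u,v)$ and of $\Psi^c(t)$, $t\le\tau_0$, are at most $6q^3KTe^{4\Lambda T}/p$.*

*Proof.* Let $\mathrm{Lip}(\phi)$ be the largest change in $\phi$ caused by changing one letter. Run two copies of the chain with the same clocks. Site $i$ can acquire a disagreement only when one of its clocks rings and $N_i$ already contains a disagreement. By (1.7), the expected number of disagreements grows by a factor of at most $e^{dqKt}$ in time $t$. Hence $\mathrm{Lip}(P_t\phi)\le e^{\Lambda t}\mathrm{Lip}(\phi)$, and
$$P_t\phi^2-(P_t\phi)^2=\int_0^tP_{t-s}\Gamma(P_s\phi)\,ds\le tpqKe^{2\Lambda t}\,\mathrm{Lip}(\phi)^2.\tag{3.3}$$
With Lemma 3.1(c), this proves the claim for $\Psi^c(t)$.

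For $D(u,v)$, reveal in turn the sequences at the most recent common ancestor, at $u$, and at $v$. As functions of the newly revealed sequence, the successive conditional means have Lipschitz constants at most $2e^{\Lambda T}/p$, $1/p$ and $1/p$. Apply (3.3) at each stage and add the three variances. ∎

*Proof of Theorem 1.6.* Put $\tau:=\tau_0/6$, and let $C_0$ be the constant in Proposition 2.3. Choose $g\le\min(\tau,1/(4\Lambda))$ so that
$$C_0(1+C_2)g\le\tfrac12,\qquad C_2Kg\le\tfrac14.\tag{3.4}$$
Set $h:=g/10$, $\ell:=g/15$, $\xi:=p^{-1/4}$ and $\gamma:=1/(8+16\Lambda)$. By enlarging $C$, we may assume that $p$ and $n/\log p$ are as large as we wish.

*The estimator.* Join two sequences when $D(u,v)\le\tau_0/2$. In each connected component, select the first ordered triple, if there is one, with
$$D(u,v)\in[h,2h],\qquad D(u,w)\in[3h,4h].\tag{3.5}$$
Run the iteration of Definition 1.2 on the selected triples. When updating $c'$, use as trial lengths the solution $\hat s=\hat t\in[0,\tau_0]$ of
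$$\Psi^{c'}(\hat s)=D(u,v).\tag{3.6}$$
It exists and is unique by Lemma 3.1(a).

*The ideal triples.* Apply the same selection rule with $\Phi(H(u,v))$ in place of $D(u,v)$. The result depends only on the tree and on the order in which its leaves are listed. We regard this order as part of the tree.

The components are now the sets of descendants of the points at distance $\Phi^{-1}(\tau_0/2)\in[\tau,\tau_0/2]$ from the leaves. Every selected triple has
$$h/3\le H(u,v)\le 2h,\qquad H(u,v)<H(u,w)\le4h.$$
The ideal triples therefore form a separated family of $(\ell,g,\tau)$-triplets.

To bound their number $m$, consider for $j=1,4,7,\dots$, with $j\le n-3$, the event
$$\Phi(H_j)\in[h,2h],\qquad\Phi(H_{j+1})\in[3h,4h],\qquad H_{j+2}\in(\tau_0/2,\tau_0).$$
These events are independent, and each has probability at least $(\lambda h/3)^2\lambda\tau_0/2$. On the $j$th event, the triple $(j,j+1,j+2)$ satisfies the ideal form of (3.5), and its component contains no later leaf. By the Chernoff bound, $m\ge n/C$ with probability at least $1-1/p$. Lemma 2.2, applied given the tree with $\delta=1/p$, shows that the ideal triples then satisfy (2.3)–(2.6) with probability at least $1-1/p$.

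*The selected triples are the ideal ones.* By Lemma 3.2 and Chebyshev's inequality,
$$|D(u,v)-\Phi(H(u,v))|\le\xi\ \text{ for all }u\neq v,\qquad|\Psi^c(H_j)-\Phi(H_j)|\le\xi\ \text{ whenever }H_j\le\tau_0,\tag{3.7}$$
except with probability at most $Cn^2Te^{4\Lambda T}p^{-1/2}\le Cp^{-1/4}\log p$.

The selection rule uses five thresholds, all at most $\tau_0/2$. Recall that $\Phi$ is non-decreasing and that $\Phi'\ge1$ on $[0,\tau_0]$. So the probability that some $\Phi(H_j)$ is within $\xi$ of a threshold is at most $10n\xi/\lambda\le Cp^{-1/8}$. Outside these two exceptional events, the two selections coincide.

*Contraction.* Consider a selected triple with true length $s=H(u,v)\in[g/30,g/5]$. By (3.6), (3.7) and Lemma 3.1,
$$|\hat s-s|\le|D(u,v)-\Psi^{c'}(s)|\le2\xi+C_2s^2\|c'-c\|.$$
Allow also a relative numerical error $1/m$ in $\hat s$ and an error $1/m$ in the pseudo-responses. Proposition 2.3 then applies with
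$$\eta:=C_2g\|c'-c\|+60\xi/g+1/m,$$
which is at most $1/2$ by (3.4). Using (3.4) again, together with $\xi\le n^{-1/2}$ and $m\ge n/C$, we obtain
$$\|c''-c\|\le\tfrac12\|c'-c\|+C\sqrt{\log p/n}.$$
Iterating proves the first assertion.

*Known tree.* Take $\tau=\lambda/2$ and $g=\min(g_0,\tau)$. Select the triples $(j,j+1,j+2)$, $j=1,4,\dots$, with
$$H_j\in(g/4,g/2),\qquad H_{j+1}\in(g/2,g),\qquad H_{j+2}\in(\tau,\lambda).$$
These are separated $(g/2,g,\tau)$-triplets. As above, there are at least $n/C$ of them with probability at least $1-1/p$. Now apply Theorem 1.3 with $\delta=1/p$. ∎

## 4. Proofs of Theorem 1.8 and Theorem 1.9

### 4.1 Proof of Theorem 1.8

We use Fano's inequality with single-edge alternatives, as in [24]. Let $\mathbb P_0$ be the model with no edges. For $j\le p/2$, let $\mathbb P_j$ have the single edge $\{2j-1,2j\}$, with $\tanh J_{2j-1,2j}=\vartheta\le1/2$. These two sites evolve independently of the others, so only they contribute to the Kullback–Leibler divergence of $\mathbb P_j$ from $\mathbb P_0$. Call them $1$ and $2$.

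The divergence at the root is at most $\vartheta^2$. Now take an edge of length $t$ and any initial state $x$. The flip rates are $(1\pm\vartheta)/2$ under $\mathbb P_j$ and $1/2$ under $\mathbb P_0$. So the divergence between the laws of the whole path is at most $t\vartheta^2$. This handles $t\le1$.

For $t>1$, we use $L_cx_1=\vartheta x_2-x_1$, its symmetric counterpart, and $L_c(x_1x_2)=2\vartheta-2x_1x_2$. They give
$$P_tx_1=e^{-t}(x_1\cosh\vartheta t+x_2\sinh\vartheta t),\qquad P_t(x_1x_2)=e^{-2t}x_1x_2+(1-e^{-2t})\vartheta.$$
Each of the three moments is within $\vartheta$ of its value under $\mathbb P_0$. Hence so is each transition probability. Under $\mathbb P_0$ the transition probabilities are at least $(1-e^{-1})^2/4$, so the divergence is again $O(\vartheta^2)$.

After suppressing the non-root vertices that have one child, the tree has fewer than $2n$ edges. The chain rule bounds the divergence between the laws of the alignment by $Cn\vartheta^2$. Take $\vartheta=2a_0\sqrt{\log p/n}$ with $a_0$ small. By Fano's inequality, any procedure misidentifies $j$ with average probability at least
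$$1-\frac{Cn\vartheta^2+\log2}{\log\lfloor p/2\rfloor}\ge\frac12.$$
An estimate of $J$ with error less than $\vartheta/2$ would identify $j$. ∎

### 4.2 Proof of Theorem 1.9

We first build a small model in which some site still has a drift at time $T$.

**Lemma 4.1.** *There is an absolute constant $\beta_0$ with the following property. Let $T$ be large, and let $\nu$ be the even integer in $[2\log T,2\log T+2)$. There are a model on a cubic graph with $\nu$ vertices and constant coupling $\beta\in[0,\beta_0]$, a site $i$ and a state $x^*$ such that*
$$P_T(x_i-\mu_i)(x^*)\ge b:=\frac1{2e\nu^2T}.$$

*Proof.* By [2] there are an absolute $\alpha>0$ and a cubic graph on $\nu$ vertices in which every set $S$ with $|S|\le\nu/2$ has at least $\alpha|S|$ boundary edges. Put $\beta_0:=4/\alpha$. A state with $|\sum_ix_i|\le2$ has at least $\alpha\nu/4$ disagreeing edges. At $\beta=\beta_0$, these states therefore have total probability at most $2^\nu e^{-2\nu}\le e^{-\nu}$.

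At this coupling, the function $\operatorname{sign}(\sum_ix_i)$, with $\operatorname{sign}0=0$, has variance at least $1-e^{-\nu}$ and Dirichlet form at most $\nu e^{-\nu}/2$. So the spectral gap is less than $1/T$. At $\beta=0$ the gap is $1$. By continuity we can choose $\beta$ so that the gap equals $1/T$.

Let $M(t):=P_t(\sum_ix_i)(\mathbf 1)$. In the monotone coupling of ferromagnetic Glauber dynamics [19], $M(t)$ is the expected number of disagreements between the chains started from $\mathbf 1$ and $-\mathbf 1$. It thus bounds the probability that the chains from any two states differ at time $t$. Start them at the maximum and the minimum of an eigenfunction with eigenvalue $-1/T$. This shows that $M(t)\ge e^{-t/T}$, and so $M(T)\ge1/e$.

In the other direction, $\pi(\mathbf 1)\ge2^{-\nu}$ and $\sum_ix_i$ has mean zero under $\pi$. The spectral gap gives $M(t)\le\nu2^{\nu/2}e^{-t/T}$, and so $M(\nu T)\le1/(2e)$ for large $T$.

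Hence $-M'(t)\ge1/(2e\nu T)$ for some $t\in[T,\nu T]$. Since $L_cx_i=\mu_i-x_i$, some site $i$ has $P_t(x_i-\mu_i)(\mathbf 1)\ge b$. This number is an average of values of $P_T(x_i-\mu_i)$, so one of those values is at least $b$. ∎

*Proof of Theorem 1.9.* Take $\lfloor p/\nu\rfloor$ disjoint copies of this model, and leave the remaining sites isolated. In each copy, let $i$ be the distinguished site and put
$$Z:=\sum_v\omega_v\big(X_{v,i}-\mu_i(X_v)\big).$$
The root state of the copy equals $x^*$ with probability at least $(2e^{3\beta_0})^{-\nu}$. Given this event, $\mathbb EZ\ge b$ by Lemma 4.1, whatever the weights. Since $Z\le2$, we then have $Z\ge b/2$ with conditional probability at least $b/4$.

Thus each copy has $Z\ge b/2$ with probability at least $T^{-C}$, for an absolute $C$. The copies are independent. If $A$ is large enough, some copy has $Z\ge b/2$ with probability at least $1-1/T$. For that copy, (1.9) gives
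$$\sum_v\omega_v\big(\hat\mu_i(X_v)-\mu_i(X_v)\big)=Z\ge b/2,$$
which proves the theorem. ∎

## 5. Appendix

### 5.1 Proofs of Lemma 2.1 and Lemma 3.1

Fix a site $i$. Say that $\phi$ has *order $r$ and mass $M$* if $\phi=\sum_\alpha\phi_\alpha$ with $\sum_\alpha\|\phi_\alpha\|_\infty\le M$, where each $\phi_\alpha$ depends only on a set $S_\alpha\ni i$ of at most $1+2dr$ sites. Thus $\chi_{ia}$ has order $0$ and mass $1$. Under products, orders add and masses multiply.

Let $\tilde c$ be an element of $\mathcal C$ or a difference of two elements. Then $L_{\tilde c}\phi_\alpha$ is a sum of $|S_\alpha|\le2d(r+1)$ terms, one for each updated site. Each term has norm at most $2q\|\tilde c\|\|\phi_\alpha\|_\infty$ and involves at most $2d$ new sites. Therefore
$$L_{\tilde c}\phi\ \text{ has order }r+1\text{ and mass }4qd(r+1)\|\tilde c\|M.\tag{5.1}$$

*Proof of Lemma 2.1.* By (5.1), and by replacing one factor at a time,
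$$\|L_{c'}^r\chi\|_\infty\le r!\,\Lambda^r,\qquad\|(L_{c'}^r-L_c^r)\chi\|_\infty\le4qd\,r\cdot r!\,\Lambda^{r-1}\|c'-c\|.$$
Insert these bounds in the exponential series. For $0\le x\le1/2$ we have $\sum_{r\ge1}rx^{r-1}\le4$ and $\sum_{r\ge2}rx^{r-1}\le6x$. The first inequality gives (2.1) and the second gives (2.2). ∎

*Proof of Lemma 3.1.* The coefficient of $t^r$ in $e^{-tL_{c'}}[(e^{tL_{c'}}\chi_{ia})^2]$ is
$$\sum_{r_1+r_2+r_3=r}\frac{(-1)^{r_3}}{r_1!\,r_2!\,r_3!}\,L_{c'}^{r_3}\big(L_{c'}^{r_1}\chi_{ia}\cdot L_{c'}^{r_2}\chi_{ia}\big).\tag{5.2}$$
By (5.1), each summand has norm at most $\binom r{r_3}\Lambda^r$. The sum therefore has norm at most $(r+1)(2\Lambda)^r\le(4\Lambda)^r$. Replacing the $r$ generators one at a time as before, we get
$$\|G_r^{c'}\|_\infty\le q(4\Lambda)^r,\qquad\|G_r^{c'}-G_r^c\|_\infty\le\frac{qr}{K}(4\Lambda)^r\|c'-c\|.$$
Summing over $r\ge2$ proves (a) and (b) for small enough $\tau_0$.

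For $c'=c$, the function (5.2) depends only on the sites reached from $i$ in $r$ steps, where a step goes from a site $l$ to a site of $N_l$. By (1.7), a given site is reached from at most $d^r$ sites $i$. Hence $\mathrm{Lip}(G_r^c)\le2q(4d\Lambda)^r/p$. Summing over $r\ge2$ with $\tau_0\le1/(8d\Lambda)$ proves (c). ∎

### 5.2 The operation count

All the series above converge geometrically. So $O(\log m)$ terms give the accuracy allowed in Sections 2 and 3, and (3.6) can be solved to that accuracy by bisection.

To compute the $r$th term, group the summands of $L_{c'}^r\chi_{ia}$, or of (5.2), according to the set $S$ of updated sites. Such a set has at most $r$ elements, and each of them is reached from $i$ by steps $l\to N_l'$ that stay in $S$. There are $e^{O(r)}$ such sets. The function attached to $S$ depends only on the at most $dr$ sites of $\bigcup_{l\in S}N'_l$, so it is a table of size $e^{O(r)}$. These tables can be computed recursively in $e^{O(r)}$ operations. For $r=O(\log m)$, this is $m^{O(1)}$ operations per site.

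To minimize (1.6) at site $i$, try the $O(p^{d-1})$ possible sets $N_i$. For each of them the minimizer is a table of cell averages truncated to $[0,K]$. An update therefore costs $p^dm^{O(1)}$ operations, and there are $\lceil\log_2m\rceil$ updates. The selection of triples in Section 3 costs a further $O(pn^2+n^3)$ operations.
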